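\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title{A boundedness theorem of self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We study self-shrinkers on which the squared norm $S$ of the second fundamental form is constant. We prove that a closed $n$-dimensional immersed self-shrinker in $\mathbb{R}^{n+p}$ with constant $S$ and finite fundamental group satisfies $S\leq C(n,p)$, and that only finitely many diffeomorphism types and Gaussian areas occur. We also prove that a self-shrinking hypersurface with constant $S$ which is nearly umbilic at a single point is part of a hyperplane or of the round sphere.
\end{abstract}

\maketitle

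\section{Introduction}

Let $M$ be a connected $n$-dimensional manifold. An immersion $X:M\rightarrow\mathbb{R}^{n+p}$ is a self-shrinker if
\begin{equation*}
\mathbf{H}=-X^{N},
\end{equation*}
where $\mathbf{H}$ is the mean curvature vector and $X^N$ is the normal part of the position vector. Such immersions model the singularities of the mean curvature flow (Huisken \cite{Hu}, Colding and Minicozzi \cite{CM}). They are the critical points of the Gaussian area
$$
F(X)=\int_Me^{-\frac{|X|^2}{2}}dv.
$$
We write $S$ for the squared norm of the second fundamental form.

For $p=1$, the hyperplane has $S=0$, while the sphere $S^n(\sqrt n)$ and the cylinders $S^m(\sqrt m)\times\mathbb{R}^{n-m}$ have $S=1$. By the work of Le and Sesum \cite{LS} and Cao and Li \cite{CL}, no other complete example with polynomial volume growth has $S\leq1$. Ding and Xin \cite{DX} found a second gap above $S=1$. Cheng and Wei \cite{CW} showed that a constant $S$ cannot lie in $(1,\frac{10}{7}]$, again under polynomial volume growth. These results point to the following analogue of Chern's conjecture on minimal hypersurfaces in spheres.

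\begin{conjecture}
A complete self-shrinker in $\mathbb{R}^{n+1}$ with constant $S$ has $S=0$ or $S=1$.
\end{conjecture}

The conjecture was proved for $n=2$ by Cheng and Ogata \cite{CO}, and for $n=3$ by Guan and Zhao \cite{GZ} and by Fu and Yang \cite{FY}. In arbitrary dimension, Cheng, Li and Wei \cite{CLW1} proved it when the scalar curvature $H^2-S$ is at least $-\frac32$. In \cite{CLW2} they proved it when the sum $f_3$ of the cubes of the principal curvatures is also constant, provided that $S\leq3+1/\sqrt n$ or the volume growth is sub-exponential.

For $n\geq4$ and non-constant $f_3$, these theorems concern small values of $S$. We consider the other end of the range, and ask whether $S$ is bounded in terms of the dimension. For Chern's original problem, Tan, Tang, Xie and Yan \cite{TTXY} proved that the values of $S$ are locally finite when the hypersurface is embedded and $f_3$ is constant. That result does not give an upper bound. We prove the following.

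\begin{theorem}
For all $n$ and $p$ there is a constant $C(n,p)$ with the following property. If $X:M^n\rightarrow\mathbb{R}^{n+p}$ is a closed immersed self-shrinker with constant $S$ and finite fundamental group, then
$$
S\leq C(n,p).
$$
Moreover, only finitely many diffeomorphism types of $M$ and finitely many values of $F(X)$ occur.
\end{theorem}

No bound on the area or on the order of the fundamental group is assumed, and $X$ need not be embedded. For $p=1$, the theorem rules out all sufficiently large values of $S$ for these hypersurfaces in every dimension. Our second result is local, and holds for every value of $S$.

\begin{theorem}
Let $X:M^n\rightarrow\mathbb{R}^{n+1}$, $n\geq2$, be a self-shrinker with constant $S$, not necessarily complete. If
$$
S-\frac{H^2}{n}\leq\frac{S}{800n^3}
$$
at one point, then $X(M)$ is an open subset of one of the following:

$(1)$ a hyperplane through the origin,

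$(2)$ the round sphere $S^n(\sqrt n)$.
\end{theorem}

These theorems fall short of the conjecture, which we do not prove. The constant $C(n,p)$ is not explicit, and we do not know whether the bound on $S$ holds without the hypothesis on the fundamental group.

The proof of Theorem 1.1 does not optimize curvature inequalities. We iterate the Bochner formula, as Peng and Terng \cite{PT} did to second order, and obtain a pointwise bound for every derivative of the second fundamental form. The differential algebra of Ritt and Kolchin \cite{Ko} then shows that the local solutions lie in finitely many connected families. The argument of Reeb's stability theorem \cite{Re} shows that a family containing one closed simply connected self-shrinker consists of such self-shrinkers, and these have equal Gaussian areas. Finally, a bound on the Gaussian area gives a bound on $S$. Theorem 1.2 rests on an identity which Guan and Zhao \cite{GZ} used in dimension three.

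\section{Preliminaries}

Choose a local orthonormal frame with $e_1,\dots,e_n$ tangent and $e_\mu$, $\mu>n$, normal. Let $h=(h^\mu_{ij})$ be the second fundamental form, and put $H^\mu=\sum_ih^\mu_{ii}$ and $x_i=\langle X,e_i\rangle$. Covariant derivatives use the normal connection. Differentiating $H^\mu=-\langle X,e_\mu\rangle$ gives
\begin{equation}\label{eq:first}
H^\mu_{,i}=\sum_jh^\mu_{ij}x_j,\qquad x_{i,j}=\delta_{ij}-\sum_\mu H^\mu h^\mu_{ij},
\end{equation}
\begin{equation}\label{eq:second}
H^\mu_{,ij}=\sum_kh^\mu_{ijk}x_k+h^\mu_{ij}-\sum_{k,\nu}h^\mu_{ik}H^\nu h^\nu_{kj}.
\end{equation}
We use the operator $\mathcal{L}=\Delta-\nabla_{X^T}$ of \cite{CM}, acting on tensors. It satisfies $\mathcal{L}|X|^2=2(n-|X|^2)$. If $M$ is closed, this identity at a minimum of $|X|^2$, together with the equality $|X|=|\mathbf{H}|$ at a maximum, gives
\begin{equation}\label{eq:radius}
\min_M|X|^2\leq n,\qquad \max_M|X|^2\leq n\max_MS.
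\end{equation}

The symbol $*$ denotes a linear combination of contractions with universal coefficients.

\begin{lemma}\label{lem:Lk}
On any self-shrinker and for every $k\geq0$,
$$
\mathcal{L}\nabla^kh=(k+1)\nabla^kh+\sum_{a+b+c=k}\nabla^ah*\nabla^bh*\nabla^ch.
$$
\end{lemma}

\begin{proof}
The case $k=0$ follows from Simons' identity and \eqref{eq:second}. For a tensor $T$, let $\mathcal{R}_{kl}T=T_{,kl}-T_{,lk}$ be the action of the tangential and normal curvature. Commuting derivatives, we get
$$
(\mathcal{L}\nabla T)_k-(\mathcal{L}T)_{,k}
=\sum_l\Bigl[(\mathrm{Ric}_{kl}+x_{k,l})T_{,l}+2\mathcal{R}_{kl}T_{,l}
+(\mathcal{R}_{kl,l}-x_l\mathcal{R}_{kl})T\Bigr].
$$
The Gauss equations and \eqref{eq:first} give $\mathrm{Ric}_{kl}+x_{k,l}=\delta_{kl}-\sum_{i,\mu}h^\mu_{ki}h^\mu_{il}$.

By the Gauss and Ricci equations, each term of $\mathcal{R}_{kl}$ is a product of two factors $h$, one of which carries the index $l$. By the Codazzi equations and \eqref{eq:first}, we have $\sum_l(h^\mu_{ill}-x_lh^\mu_{il})=0$. Hence the position vector drops out of the last term, and
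$$
\mathcal{L}\nabla T=\nabla\mathcal{L}T+\nabla T+h*h*\nabla T+h*\nabla h*T.
$$
The lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:jets}
For every $k\geq1$ there is a universal sum $\Phi_k$ of complete contractions such that
\begin{equation}\label{eq:Phi}
|\nabla^kh|^2=\Phi_k(h,\nabla h,\dots,\nabla^{k-1}h)
\end{equation}
on every self-shrinker with constant $S$. In particular, $|\nabla^kh|$ is bounded in terms of $n,p,k$ and an upper bound for $S$. Also $|\nabla h|\leq c(n,p)S$.
\end{lemma}

\begin{proof}
We claim that $\mathcal{L}^kS-2^k|\nabla^kh|^2$ is a sum of complete contractions of products of tensors $\nabla^jh$ with $j\leq k-1$. For $k=0$ the difference is zero.

By the product rule and Lemma \ref{lem:Lk}, applying $\mathcal{L}$ to such a contraction raises the highest order of a factor by at most one. Moreover,
$$
\mathcal{L}|\nabla^kh|^2=2|\nabla^{k+1}h|^2+2\langle\nabla^kh,\mathcal{L}\nabla^kh\rangle,
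$$
and the last term contains only factors of order at most $k$. This proves the claim by induction.

Since $\mathcal{L}^kS=0$, we obtain \eqref{eq:Phi}. For $k=1$ it reads $|\nabla h|^2=-S+h*h*h*h$.
\end{proof}

For the rest of this section let $p=1$, and choose the frame so that $h_{ij}=\lambda_i\delta_{ij}$ at the point considered. The Ricci identity is
\begin{equation}\label{eq:ricci}
h_{ijkl}-h_{ijlk}=(h^2)_{jk}h_{il}-(h^2)_{jl}h_{ik}+(h^2)_{ik}h_{jl}-(h^2)_{il}h_{jk}.
\end{equation}
Put $f_3=\sum_i\lambda_i^3$ and, summing over all indices,
$$
N=\sum h_{ijk}^2,\quad C=\sum\lambda_ih_{ijk}^2,\quad A=\sum\lambda_i^2h_{ijk}^2,\quad B=\sum\lambda_i\lambda_jh_{ijk}^2,
$$
$$
A_3=\sum\lambda_i^3h_{ijk}^2,\quad B_3=\sum\lambda_i^2\lambda_jh_{ijk}^2,\quad J=\sum h_{lmij}h_{lmk}h_{ijk}.
$$
When $S$ is constant, the following pointwise identities hold \cite[Section 2]{CW}:
\begin{equation}\label{eq:CW}
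N=S(S-1),\qquad \sum h_{ijkl}^2=N(S-2)+3(A-2B).
\end{equation}
The next identity is due to Guan and Zhao \cite{GZ} for $n=3$. We verify it for all $n$.

\begin{lemma}\label{lem:GZ}
If $p=1$ and $S$ is constant, then
$$
3J=\sum\lambda_lh_{ijkl}^2-f_3N+3SC-3A_3+6B_3.
$$
\end{lemma}

\begin{proof}
Write $[T]=\sum h_{lm}h_{ijk}T_{ijklm}$. Since $N$ is constant,
$$
0=\frac12\sum_l\lambda_lN_{,ll}=\sum\lambda_lh_{ijkl}^2+[h_{ijklm}].
$$
We commute derivatives three times, using $\sum_{i,j}h_{ij}h_{ijk}=0$ each time.

First, the derivative of \eqref{eq:ricci} gives
$$
[h_{ijklm}-h_{ijlkm}]=4B_3-2A_3.
$$
Secondly, the Ricci identity for $\nabla h$ and the Gauss equations give
\begin{align*}
[h_{ijlkm}-h_{ijlmk}]&=\Bigl[\sum_r(h_{rjl}R_{rikm}+h_{irl}R_{rjkm}+h_{ijr}R_{rlkm})\Bigr]\\
&=2B_3+SC-A_3.
\end{align*}
Thirdly, by the Codazzi equations and \eqref{eq:ricci}, $h_{ijlmk}-h_{lmijk}$ equals
$$
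\nabla_k\bigl((h^2)_{lj}h_{im}-(h^2)_{lm}h_{ij}+(h^2)_{ij}h_{lm}-(h^2)_{im}h_{lj}\bigr).
$$
The contributions of the first and last terms cancel by symmetry, and we obtain
$$
[h_{ijlmk}-h_{lmijk}]=2SC-f_3N.
$$
Finally, $\sum h_{ijk}S_{,ijk}=0$ gives $[h_{lmijk}]=-3J$. Adding these identities proves the lemma.
\end{proof}

\section{Some estimates}

In this section, a \emph{solution} is a map $u:\Omega\rightarrow\mathbb{R}^p$ on a connected open set $\Omega\subset\mathbb{R}^n$ whose graph $X(x)=(x,u(x))$ is a self-shrinker with constant $S$. The value of $S$ may depend on $u$. Solutions are real analytic, since they satisfy the elliptic system
$$
\sum_{i,j}g^{ij}u_{ij}=\sum_ix^iu_i-u,\qquad g_{ij}=\delta_{ij}+\langle u_i,u_j\rangle.
$$
Every complete contraction of tensors $\nabla^jh$ is a polynomial in the derivatives of $u$, divided by a power of $\det g$.

Let $\mathcal{P}$ be the real polynomial ring in the variables $y_{a,\alpha}$, where $1\leq a\leq n+p$ and $\alpha\in\mathbb{N}^n$. It carries the commuting derivations $D_iy_{a,\alpha}=y_{a,\alpha+e_i}$. We call $|\alpha|$ the order of $y_{a,\alpha}$.

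For $q\in\mathcal{P}$, let $q[u]$ be the function obtained by substituting $y_{a,\alpha}=\partial^\alpha X_a$. For a set $\mathcal{C}$ of solutions, put
$$
I(\mathcal{C})=\{q\in\mathcal{P}:\ q[u]\equiv0\ \text{for all}\ u\in\mathcal{C}\}.
$$
This is a radical differential ideal.

Fix a ranking of the variables in which lower order means lower rank. We use two standard facts \cite[Chapters I and III]{Ko}.

\smallskip
(a) Radical differential ideals of $\mathcal{P}$ satisfy the ascending chain condition (the Ritt--Raudenbush theorem).

\smallskip
(b) A nonzero prime differential ideal $P$ has a characteristic set. This is a finite autoreduced set $\mathcal{A}\subset P$ such that no nonzero element of $P$ is reduced with respect to $\mathcal{A}$. The product $Q$ of the initials and separants of the elements of $\mathcal{A}$ does not belong to $P$.

\smallskip
Firstly, we show that a prime ideal of the form $I(\mathcal{C})$ defines a finite-dimensional family of solutions.

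\begin{lemma}\label{lem:family}
Suppose that $P=I(\mathcal{C})$ is prime, and let $\mathcal{A}$ and $Q$ be as in \textup{(b)}. Then there are finitely many variables $z=(z_1,\dots,z_d)$ with $\mathcal{A}\subset\mathbb{R}[z]$, and $\mathbb{R}^{n+p}$-valued functions $r_\alpha$ with components in $\mathbb{R}[z][Q^{-1}]$, such that the sets
$$
U_{\mathbb{C}}=\{z\in\mathbb{C}^d:\ \mathcal{A}(z)=0,\ Q(z)\neq0\},\qquad U=U_{\mathbb{C}}\cap\mathbb{R}^d
$$
have the following properties.

$(1)$ If $u$ is a solution annihilated by $P$ and $Q[u](x)\neq0$, then there is $z\in U$ with $\partial^\alpha X(x)=r_\alpha(z)$ for all $\alpha$.

$(2)$ On each compact subset of $U_{\mathbb{C}}$ one has $|r_\alpha|\leq K\alpha!\rho^{-|\alpha|}$ for all $\alpha$, with some constants $K,\rho>0$.

$(3)$ For $z\in U$, the series $X_z(\xi)=\sum_\alpha r_\alpha(z)\xi^\alpha/\alpha!$ parametrizes the graph of a solution near $\xi=0$.
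\end{lemma}

\begin{proof}
Call a variable principal if it is a proper derivative of the leader of an element of $\mathcal{A}$. Let $\mathcal{B}$ be the polynomial ring in the remaining variables. Since $\mathcal{A}$ is autoreduced, $\mathcal{A}\subset\mathcal{B}$.

A proper derivative of an element of $\mathcal{A}$ is the sum of its separant times a principal variable, and terms of lower rank. By induction on the rank, each principal variable is therefore congruent modulo $P$ to a polynomial in $Q^{-1}$, the variables of $\mathcal{A}$, and non-principal variables of lower rank.

If $q\in\mathcal{B}\cap P$, pseudo-division by $\mathcal{A}$ leaves a reduced remainder in $P$, which must be zero. Hence $Q^eq\in(\mathcal{A})$ for some $e$, and
\begin{equation}\label{eq:iso}
(\mathcal{P}/P)[Q^{-1}]\cong\mathcal{B}[Q^{-1}]/(\mathcal{A}).
\end{equation}
Thus the zeros of $P$ with $Q\neq0$ correspond to the assignments of values to the non-principal variables for which $\mathcal{A}=0$ and $Q\neq0$.

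Let $k\geq2$ bound the orders of the variables in $\mathcal{A}$. We claim that every variable of order $m>k$ is principal. Suppose that $y_{a,\alpha}$ is not, with $|\alpha|=m$. Then $a>n$, since otherwise $y_{a,\alpha}$ would be a nonzero reduced element of $P$.

Since $Q\notin P$, some solution in $\mathcal{C}$ has a jet with $Q\neq0$. In this jet, replace the value of $y_{a,\alpha}$ by $t\in\mathbb{R}$, and keep the other non-principal variables fixed. By \eqref{eq:iso} we obtain a real zero of $P$ whose coordinates of order less than $m$ do not depend on $t$.

The identity \eqref{eq:Phi} for $\nabla^{m-2}h$, cleared of denominators, is an element of $P$. It therefore holds at each of these zeros. Its right side does not depend on $t$. On the other hand, in graph coordinates,
\begin{equation}\label{eq:top}
\nabla^{m-2}h=(0,\partial^mu)^N+(\text{terms of order less than }m),
\end{equation}
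and the normal projection is injective on vertical vectors. So the left side tends to infinity with $t$. This contradiction proves the claim.

Let $z$ be the finite list of non-principal variables. Choose $r_\alpha$ to represent $(y_{a,\alpha})_a$ under \eqref{eq:iso}. Then (1) holds.

Let $V_i$ be the holomorphic vector field on $\{Q\neq0\}\subset\mathbb{C}^d$ whose $j$th component represents $D_iz_j$. The derivation $V_i$ of $\mathbb{R}[z][Q^{-1}]$ induces $D_i$ on the quotient \eqref{eq:iso}. Hence, on $U_{\mathbb{C}}$,
$$
\frac1{m!}\Bigl(\sum_i\xi_iV_i\Bigr)^mr_0=\sum_{|\alpha|=m}\frac{\xi^\alpha}{\alpha!}r_\alpha.
$$
So $X_z(\xi)$ is the Taylor series of $r_0$ composed with the time-one flow of $\sum_i\xi_iV_i$. This flow is holomorphic in $(\xi,z)$ for small $\xi$, locally uniformly in $z$. Cauchy's estimate gives (2).

If $q\in P$, then all derivatives of $q$ belong to $P$. So $q$ vanishes identically on the analytic map $X_z$. The ideal $P$ contains $y_{a,e_i}-\delta_{ai}$ for $a\leq n$. After clearing denominators, it also contains the self-shrinker equations and the equations $\partial_iS=0$. This proves (3).
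\end{proof}

Secondly, finitely many of these families suffice.

\begin{lemma}\label{lem:finite}
There are finitely many triples $(P_i,Q_i,U_i)$ as in Lemma \ref{lem:family} such that, for every solution $u$, there is an index $i$ for which $P_i$ annihilates $u$ and $Q_i[u]\not\equiv0$.
\end{lemma}

\begin{proof}
Suppose that the assertion fails for some set of solutions. By (a), we may choose such a set $\mathcal{C}$ with $I(\mathcal{C})$ maximal. It is nonempty, so $I(\mathcal{C})$ is a proper ideal.

Suppose that $qq'\in I(\mathcal{C})$ and $q,q'\notin I(\mathcal{C})$. By analyticity, each $u\in\mathcal{C}$ satisfies $q[u]\equiv0$ or $q'[u]\equiv0$. Then $\mathcal{C}$ is the union of two sets with strictly larger ideals. The assertion holds for both, which is a contradiction. Thus $I(\mathcal{C})$ is prime.

The triple given by Lemma \ref{lem:family} accounts for the solutions in $\mathcal{C}$ with $Q[u]\not\equiv0$. The remaining ones have a strictly larger ideal, so finitely many triples account for them as well. This is again a contradiction.
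\end{proof}

Thirdly, the radius of convergence does not degenerate at the zeros of $Q$.

\begin{lemma}\label{lem:cauchy}
For each $R>0$ there are $K,\rho>0$, depending only on $n,p,R$, with the following property. If a solution satisfies $S<R$, $|X(x)|<R$ and $|\partial u(x)|<1$, then
$$
|\partial^\alpha X(x)|\leq K\alpha!\rho^{-|\alpha|}\quad\text{for all }\alpha.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite} and continuity, we may assume that $u$ is annihilated by one of the ideals $P=P_i$, and that $Q[u](x)\neq0$. So it suffices to estimate $r_\alpha$ on the semialgebraic set $U'\subset U$ defined by the three inequalities.

Every point of $U'$ is the jet of a solution. By Lemma \ref{lem:jets} and \eqref{eq:top}, each $r_\alpha$ is bounded on $U'$, and so is each coordinate $z_j$. Hence $\overline{U'}$ is compact, and each $r_\alpha$ is bounded on $\overline{U'}\cap\{Q\neq0\}$.

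A compact semialgebraic set is the image of a compact real analytic manifold under an analytic map. Further, a nonzero analytic function can be transformed to normal crossings by local blowings-up \cite[Theorems 0.1 and 4.4]{BM}. We apply these results to $\overline{U'}$ and $Q$, discarding the components on which $Q$ vanishes identically.

It follows that $U'$ is covered by finitely many sets $\pi([-1,1]^m)$ of the following kind. The map $\pi$ is holomorphic near the closed unit polydisc in $\mathbb{C}^m$, it sends $[-1,1]^m$ into $\overline{U'}$, and
$$
Q\circ\pi=t_1^{b_1}\cdots t_m^{b_m}\,\eta(t),
$$
where $\eta$ has no zero on the polydisc.

Each component of $r_\alpha\circ\pi$ is a holomorphic function divided by a monomial. It is bounded on the real points off the coordinate hyperplanes. Therefore the monomial divides the numerator, and $r_\alpha\circ\pi$ is holomorphic on the whole polydisc.

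The polynomials of $\mathcal{A}$ vanish on the image of the real cube, and hence on the image of the polydisc. So $\pi$ maps the torus $|t_1|=\dots=|t_m|=1$ to a compact subset of $U_{\mathbb{C}}$. Lemma \ref{lem:family}(2) gives the required estimate on this torus, and the maximum principle extends it to the polydisc.
\end{proof}

Finally, we compare $S$ with the Gaussian area.

\begin{lemma}\label{lem:area}
If a closed self-shrinker has constant $S$ and $F(X)\leq\Lambda$, then $S$ is bounded in terms of $n,p,\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $X_j:M_j\rightarrow\mathbb{R}^{n+p}$ satisfy the hypotheses and $S_j\rightarrow\infty$. Their areas are locally uniformly bounded, and $|\mathbf{H}|\leq|X|$. By Allard's compactness theorem \cite[Theorem 42.7]{Si2}, a subsequence converges to an integral varifold $V$. By \eqref{eq:radius} and the monotonicity formula \cite[Section 17]{Si2}, $V\neq0$.

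Let $\Pi$ be the orthogonal projection onto the tangent plane. Put $a_j=a/\sqrt{S_j}$, where $a=a(n,p)$ is so small that geodesic balls of radius $2a_j$ are graphs of slope at most one. There is $c>0$ such that
\begin{equation}\label{eq:osc}
\int_{B_{a_j}(q)}|\Pi-E|^2dv\geq c\,\mathrm{Vol}(B_{2a_j}(q))
\end{equation}
for all $q\in M_j$ and all constant matrices $E$. Indeed, after rescaling by $\sqrt{S_j}$, these graphs have $|h|=1$ and $|\nabla h|\leq c(n,p)$ by Lemma \ref{lem:jets}. They form a precompact family in $C^2$, and $\Pi$ is not constant on any limit.

Choose a maximal $2a_j$-separated set in $M_j$. The balls of radius $a_j$ about its points are disjoint, and those of radius $2a_j$ cover $M_j$. Let $\varphi\geq0$ be a continuous function on $\mathbb{R}^{n+p}$ with compact support, and let $E$ be a continuous matrix-valued function. Summing \eqref{eq:osc} over these balls and letting $j\rightarrow\infty$, we obtain
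$$
\int\varphi\,|\Pi_V-E|^2\,d\|V\|\geq c\int\varphi\,d\|V\|,
$$
where $\Pi_V$ is the projection onto the approximate tangent plane of $V$. But $\Pi_V$ can be approximated by continuous functions in $L^2(\varphi\|V\|)$. Hence $V=0$, which is a contradiction.
\end{proof}

\section{Proof of Theorem 1.1}

The proof has three parts. In the first, we show that small deformations of a germ extend over a closed simply connected self-shrinker. In the second, we show that such self-shrinkers have finitely many Gaussian areas. The theorem follows in the third.

We use the compactness theorem of Breuning \cite{Br}. It states that a sequence of closed immersed submanifolds of a fixed ball, with bounded volume and with each $|\nabla^kh|$ bounded, has a subsequence which converges smoothly, after reparametrization, to an immersion of a fixed closed manifold.

\vskip 2mm
\noindent{\bf Part I}: Claim: Let $X_0:M\rightarrow\mathbb{R}^{n+p}$ be a closed simply connected self-shrinker with constant $S$, and let $q_0\in M$. Let $w_j$ be germs of normal vector fields at $q_0$ such that each $X_0+w_j$ is a self-shrinker with constant $S=S_j$. Suppose that $w_j$ and each of its derivatives at $q_0$ tend to zero. Then, for large $j$, $w_j$ extends to $M$ and $X_0+w_j$ is a self-shrinker with constant $S$. Moreover, $w_j\rightarrow0$ smoothly and $F(X_0+w_j)=F(X_0)$.
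\vskip 2mm

We first show that there is $\delta>0$ with the following property: any such sequence of germs at any point $q\in M$ extends, for large $j$, to the geodesic ball $B_\delta(q)$, and tends to zero there.

Rotate about the origin so that the tangent plane at $q$ is horizontal, and write $X_0$ and $X_0+w_j$ as graphs of $u_0$ and $u_j$. Lemma \ref{lem:cauchy} applies with $R$ independent of $q$. The Taylor coefficients of $u_j$ converge to those of $u_0$ and obey a common Cauchy estimate. Thus $u_j$ extends to a polydisc of a radius independent of $q$, and converges to $u_0$ there. The extensions are solutions by analyticity. The implicit function theorem now gives the assertion. We take $\delta$ smaller than the convexity radius of $M$.

Triangulate $M$ by simplices of diameter less than $\delta/2$, with $q_0$ as a vertex. For each fixed edge path from $q_0$, the preceding step continues $w_j$ analytically along the path when $j$ is large.

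Suppose that $q$ and $q'$ are consecutive vertices of the path. The extensions to $B_\delta(q)$ and $B_\delta(q')$ agree near $q'$. By analyticity they agree on the intersection of the two balls, which is connected. So, for large $j$, the resulting germ is unchanged if we remove a backtracking or replace two sides of a $2$-simplex by the third.

Choose a spanning tree of the $1$-skeleton. Each of the finitely many remaining edges determines a loop. Since $M$ is simply connected, each loop is contracted by finitely many such moves. Hence, for large $j$, the continuations along the tree agree at adjacent vertices. Their restrictions to the open stars of the vertices define a normal field $w_j$ on $M$, and $w_j\rightarrow0$ smoothly.

The functional $w\mapsto F(X_0+w)$ has an integrand which is analytic in $(w,\nabla w)$, and its Euler--Lagrange operator $\mathcal{M}$ is elliptic. By Simon's inequality \cite[Theorem 3]{Si1}, there is $\theta\in(0,\frac12)$ such that
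$$
|F(X_0+w)-F(X_0)|^{1-\theta}\leq K\|\mathcal{M}(w)\|_{L^2}
$$
whenever $w$ is small in $C^3$. Since $\mathcal{M}(w_j)=0$, the claim follows.

\vskip 2mm
\noindent{\bf Part II}: Claim: $F$ takes only finitely many values on the closed simply connected self-shrinkers in $\mathbb{R}^{n+p}$ of dimension $n$ with constant $S$.
\vskip 2mm

Let $U$ be one of the sets $U_i$ of Lemma \ref{lem:finite}. For $c>0$, let $Z_c$ be the set of those $z\in U$ for which the germ $X_z$ is contained in a closed simply connected self-shrinker with constant $S$ and Gaussian area $c$.

The sets $Z_c$ are pairwise disjoint. Indeed, if two closed simply connected analytic immersions share a germ, the resulting local isometry extends to a global isometry \cite[Chapter VI, Corollary 6.4]{KN}. By analyticity, this isometry identifies the two immersions.

The set $Z_c$ is open in $U$. If $z_j\rightarrow z\in Z_c$, then $X_{z_j}\rightarrow X_z$ smoothly on a fixed neighbourhood of $\xi=0$, by Lemma \ref{lem:family}(2). So Part I applies.

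The set $Z_c$ is also closed in $U$. Suppose that $z_j\in Z_c$ and $z_j\rightarrow z\in U$. The corresponding constants $S_j$ converge. By \eqref{eq:radius}, the corresponding closed self-shrinkers lie in a fixed ball. Since their Gaussian areas equal $c$, their volumes are bounded. By Lemma \ref{lem:jets} and the compactness theorem, a subsequence converges smoothly to a closed simply connected self-shrinker with constant $S$ and Gaussian area $c$. We may assume that the base points converge. The limit then has the jet $(r_\alpha(z))_\alpha$ at the limiting point, so $z\in Z_c$.

Therefore each $Z_c$ is a union of connected components of $U$. A semialgebraic set has finitely many components \cite[Section 2.4]{BCR}, so only finitely many $Z_c$ are nonempty.

After a rotation, every self-shrinker with constant $S$ contains the graph of a solution. By Lemmas \ref{lem:finite} and \ref{lem:family}(1), it then contains a germ $X_z$ with $z$ in one of the finitely many sets $U_i$. This proves the claim.

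\vskip 2mm
\noindent{\bf Part III}: Conclusion.
\vskip 2mm

Let $X$ be as in Theorem 1.1. Its lift $\widetilde X$ to the universal cover is a closed simply connected self-shrinker with the same constant $S$. By Part II, $F(\widetilde X)$ belongs to a finite set depending only on $n$ and $p$. Lemma \ref{lem:area} now gives
$$
S\leq C(n,p).
$$

By \eqref{eq:radius} and Lemma \ref{lem:jets}, the position vector, the volume and each $|\nabla^kh|$ are uniformly bounded. The compactness theorem then leaves only finitely many diffeomorphism types.

In particular, the order of $\pi_1(M)$ is bounded. So $F(X)=F(\widetilde X)/|\pi_1(M)|$ takes only finitely many values. This completes the proof of Theorem 1.1. \qed

\section{Proof of Theorem 1.2}

If $S=0$, then $X(M)$ lies in a hyperplane, which contains the origin because $H=0$. Assume that $S>0$. At the given point, choose the normal so that $H\geq0$, and put
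$$
\lambda=\sqrt{S/n},\qquad\varepsilon=\frac1{20n}.
$$
Since $H\leq n\lambda$, the hypothesis gives
\begin{equation}\label{eq:near}
\sum_i(\lambda_i-\lambda)^2=2(S-\lambda H)\leq2\Bigl(S-\frac{H^2}n\Bigr)\leq\varepsilon^2\lambda^2.
\end{equation}
By \eqref{eq:CW}, either $S=1$ or $S>1$.

\vskip 2mm
\noindent{\bf Case 1}: $S=1$.
\vskip 2mm

Then $\nabla h=0$, and \eqref{eq:second} gives $h=Hh^2$. By \eqref{eq:near} no principal curvature vanishes. So all of them equal $1/H$, and $H^2=n$. By \eqref{eq:first}, $X^T=0$. Hence $|X|^2=n$ on $M$.

\vskip 2mm
\noindent{\bf Case 2}: $S>1$.
\vskip 2mm

We derive a contradiction by estimating $J$ from both sides. Put $v=N^{-1}\sum h_{ijkl}^2$. By \eqref{eq:near},
$$
-(1+7\varepsilon)\lambda^2N\leq A-2B\leq-(1-6\varepsilon)\lambda^2N.
$$
So \eqref{eq:CW} yields
\begin{equation}\label{eq:v}
S-2-(3+21\varepsilon)\frac Sn\leq v\leq S-2-\frac{5S}{2n}.
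\end{equation}
Since $v\geq0$, we have $S>2$, and hence $S^2\leq2N$.

From Lemma \ref{lem:GZ}, \eqref{eq:near} and \eqref{eq:v}, we obtain
\begin{align*}
\frac{3J}{\lambda N}&\geq(1-\varepsilon)v+(2-4\varepsilon)S+\bigl(6(1-\varepsilon)^3-3(1+\varepsilon)^3\bigr)\frac Sn\\
&\geq v+(2-5\varepsilon)S+(3-27\varepsilon)\frac Sn\\
&\geq3S-2-5\varepsilon S-48\varepsilon\frac Sn\ \geq\ 3S-2-29\varepsilon S.
\end{align*}
Therefore
\begin{equation}\label{eq:lower}
\frac J{\lambda N}\geq S-\frac S{2n}-\frac23.
\end{equation}

For the upper bound, put $G_{kl}=\sum_{i,j}h_{ijk}h_{ijl}$, so that $\mathrm{tr}\,G=N$. We show that $G$ is close to a multiple of the identity. Differentiating $S$ once and twice gives
\begin{equation}\label{eq:G}
\lambda H_{,k}=-\sum_i(\lambda_i-\lambda)h_{iik},\qquad
G_{kl}=-\lambda H_{,kl}-\sum_i(\lambda_i-\lambda)h_{iikl}.
\end{equation}
The first identity gives $|\nabla H|\leq\varepsilon\sqrt N$. By \eqref{eq:first}, it follows that $\lambda|X^T|\leq\varepsilon\sqrt N/(1-\varepsilon)$.

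By \eqref{eq:second},
$$
\nabla^2H=(\lambda-H\lambda^2)I+\nabla_{X^T}h+(h-\lambda I)\bigl(I-H(h+\lambda I)\bigr).
$$
We insert this in the second identity of \eqref{eq:G}, and use $|1-H(\lambda_i+\lambda)|\leq(2+\varepsilon)S$. Then the distance from $G$ to the multiples of $I$ is at most
$$
\frac{\varepsilon N}{1-\varepsilon}+\varepsilon(2+\varepsilon)\frac{S^2}n+\varepsilon\lambda\sqrt{vN}
\leq\varepsilon N\Bigl(\frac1{1-\varepsilon}+2+\varepsilon+\frac1{\sqrt n}\Bigr)\leq4\varepsilon N.
$$
Consequently,
$$
|G|^2\leq\frac{N^2}n+16\varepsilon^2N^2=\frac{N^2}n\Bigl(1+\frac1{25n}\Bigr).
$$

The $4$-tensor $\sum_kh_{lmk}h_{ijk}$ has norm $|G|$, so $J^2\leq vN|G|^2$. Using $N=S(S-1)$ and \eqref{eq:v}, we get
$$
\Bigl(\frac J{\lambda N}\Bigr)^2\leq(S-1)\,v\Bigl(1+\frac1{25n}\Bigr)\leq(S-1)\Bigl(S-2-\frac{2S}n\Bigr).
$$
By the inequality of arithmetic and geometric means,
$$
\frac J{\lambda N}\leq S-\frac Sn-\frac32.
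$$
This contradicts \eqref{eq:lower}, and completes the proof of Theorem 1.2. \qed

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, Real algebraic geometry, Springer, 1998.

\bibitem{Br} P. Breuning, Immersions with bounded second fundamental form, J. Geom. Anal. 25 (2015), 1344--1386.

\bibitem{CL} H.-D. Cao and H. Li, A gap theorem for self-shrinkers of the mean curvature flow in arbitrary codimension, Calc. Var. Partial Differential Equations 46 (2013), 879--889.

\bibitem{CLW1} Q.-M. Cheng, F. Li and G. Wei, Complete self-shrinkers with scalar curvature bounded below, arXiv:2611.14047.

\bibitem{CLW2} Q.-M. Cheng, F. Li and G. Wei, Rigidity of complete self-shrinkers, arXiv:2611.19462.

\bibitem{CO} Q.-M. Cheng and S. Ogata, 2-dimensional complete self-shrinkers in $\mathbb{R}^3$, Math. Z. 284 (2016), 537--542.

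\bibitem{CW} Q.-M. Cheng and G. Wei, A gap theorem of self-shrinkers, Trans. Amer. Math. Soc. 367 (2015), 4895--4915.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Generic mean curvature flow I; generic singularities, Ann. of Math. 175 (2012), 755--833.

\bibitem{DX} Q. Ding and Y. L. Xin, The rigidity theorems of self-shrinkers, Trans. Amer. Math. Soc. 366 (2014), 5067--5085.

\bibitem{FY} Y. Fu and D. Yang, Complete self-shrinkers with constant norm of the second fundamental form in $\mathbb{R}^4$, arXiv:2610.24964.

\bibitem{GZ} S. Guan and Y. Zhao, Rigidity of three-dimensional self-shrinkers with constant norm of the second fundamental form, arXiv:2610.18947.

\bibitem{Hu} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, J. Differential Geom. 31 (1990), 285--299.

\bibitem{KN} S. Kobayashi and K. Nomizu, Foundations of differential geometry, Vol. I, Interscience, 1963.

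\bibitem{Ko} E. R. Kolchin, Differential algebra and algebraic groups, Academic Press, 1973.

\bibitem{LS} N. Q. Le and N. Sesum, Blow-up rate of the mean curvature during the mean curvature flow and a gap theorem for self-shrinkers, Comm. Anal. Geom. 19 (2011), 633--659.

\bibitem{PT} C.-K. Peng and C.-L. Terng, The scalar curvature of minimal hypersurfaces in spheres, Math. Ann. 266 (1983), 105--113.

\bibitem{Re} G. Reeb, Sur certaines propri\'et\'es topologiques des vari\'et\'es feuillet\'ees, Hermann, 1952.

\bibitem{Si1} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\bibitem{Si2} L. Simon, Lectures on geometric measure theory, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{TTXY} Tan, Tang, Xie and Yan, Chern's conjecture with constant cubic trace, arXiv:2609.03711.

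\end{thebibliography}

\end{document}
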